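\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[McDiarmid and Talagrand inequalities for Markov chains]{McDiarmid and Talagrand inequalities of optimal order for geometrically ergodic Markov chains}
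\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a subgaussian inequality for functionals of a geometrically ergodic
Markov chain whose Lipschitz constants may depend on the trajectory. It
contains McDiarmid's inequality, with a constant linear in the $\beta$-mixing
time, and Talagrand's convex distance inequality, with a logarithmic
correction. For deterministic starting points, the constant has the right order
for every chain. The correction cannot be reduced, even for reversible chains.
\end{abstract}

\maketitle

Consider a measurable function $K$ on a product space $\Sp^n$, and measurable
weights $L_0,\dotsc,L_{n-1}\colon\Sp^n\to[0,\infty)$ such that
\begin{equation}\label{eq:weights}
  K(x)-K(y)\leq \sum_{i=0}^{n-1}L_i(x)\one_{x_i\neq y_i}
  \qquad\text{for all }x,y\in\Sp^n .
\end{equation}
We measure the size of the weights by two numbers $0<v\leq w<\infty$ with
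\begin{equation}\label{eq:vw}
  \sup_x\sum_i L_i(x)^2\leq v,\qquad \sum_i\sup_x L_i(x)^2\leq w .
\end{equation}
If the $L_i$ are constants, $K$ is called \emph{separately bounded}, and one can
take $v=w=\sum L_i^2$. For independent variables $X_i$, McDiarmid's
inequality~\cite{McD} says that $K(X_0,\dotsc,X_{n-1})$ is subgaussian with a
variance factor of order $w$. By the work of Talagrand~\cite{Tal} and
Marton~\cite{Mar}, $w$ can be replaced with $v$:
\begin{equation}\label{eq:iid}
  \Pbb(\abs{K-\E K}>t)\leq 2e^{-t^2/(2v)},
\end{equation}
see~\cite[Theorem~8.6]{BLM}. The gain can be large. For instance, a convex
$1$-Lipschitz function of $n$ variables in $[0,1]$ has $v=1$, while $w$ may be
as large as $n$.

Both results extend to uniformly ergodic Markov chains. Inequalities of the
type~\eqref{eq:iid} are due to Marton~\cite{Mar} and Samson~\cite{Sam}, and
Paulin~\cite{Pau} obtained McDiarmid's inequality with a constant proportional
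to the worst-case mixing time. For geometrically ergodic chains, Dedecker and
Gou\"ezel~\cite{DG}, extending a result of Adamczak~\cite{Ada}, proved
McDiarmid's inequality with an unspecified constant, and showed that it
characterizes these chains among the irreducible aperiodic ones. Havet, Lerasle,
Moulines and Vernet~\cite{HLMV} gave an explicit constant, which is cubic in the
time scale of the chain. Chazottes, Gallo and Takahashi~\cite{CGT} recently
approached the same inequality through finitary codings. All these results for
geometrically ergodic chains involve $w$ only. Wintenberger~\cite{Win} allows
unbounded differences, at the price of a random variance term which contains the
square of a Lyapunov function.

In this note we show that, for a geometrically ergodic chain, the variance
factor is at most a numerical constant times
\[
  T\,v\log(ew/v),
\]
where $T$ is the decay time of the $\beta$-mixing coefficients. Since
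$v\log(ew/v)\leq w$, with equality when $v=w$, this contains the theorem
of~\cite{DG}, now with a constant linear in $T$. It also gives~\eqref{eq:iid} up
to a logarithm. We then prove that neither $T$ nor the logarithm can be
improved. The proof follows the transportation method of Marton~\cite{Mar}, in
the form with two measures used by Dembo~\cite{Dem}. From~\cite{DG}, where it is
adapted from~\cite{CG}, we borrow the idea of revealing the trajectory one
excursion at a time. The new ingredient is a coupling whose probabilities of
failure, indexed by the excursions of one trajectory, are controlled in
$\ell^2$ by the relative entropy, without any loss.

\bigskip

Throughout, $P$ is a Markov kernel on a standard Borel space $\Sp$, with an
invariant probability measure $\pi$ (for countably generated spaces, see
Remark~\ref{rmk:countably}). We write $\Pbb_\mu$ for the law of the chain
$(X_i)$ with $X_0\sim\mu$, and also for the law of its first $n$ terms, and we
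write $K$ for $K(X_0,\dotsc,X_{n-1})$. The total variation distance is
$\norm{\mu-\mu'}=\sup_A\abs{\mu(A)-\mu'(A)}$, and the $\beta$-mixing
coefficients are
\[
  \beta(k)=\int\norm{P^k(x,\cdot)-\pi}\,\pi(\dd x).
\]

\begin{definition}\label{def:scale}
A number $T\geq1$ is a \emph{time scale} for $(P,\mu)$ if, for all $k\geq0$,
\[
  \beta(k)\leq 2e^{-k/T}\quad\text{and}\quad\norm{\mu P^k-\pi}\leq 2e^{-k/T}.
\]
\end{definition}

The second condition is empty when $\mu=\pi$. The prefactor $2$ is only a
normalization, since
\begin{equation}\label{eq:prefactor}
  \min(1,De^{-y})\leq 2e^{-y/\log_2D}\qquad\text{for }D\geq2,\ y\geq0 .
\end{equation}
Thus $T$ is an average mixing time, of the kind used for additive functionals by
Wolfer and Alquier~\cite{WA}. It is at most a multiple of the worst-case mixing
time, and it is finite for the chains of~\cite{DG}, as we now check.

Suppose that the chain is irreducible, aperiodic and geometrically ergodic, and
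let $C$ be a small set whose return time $\tau_C$ has an exponential moment
bounded on $C$. By~\cite[Theorem~15.4.1]{MT}, there are $B,T_0\geq1$ such that
\begin{equation}\label{eq:HLMV}
  \E_x(e^{\tau_C/T_0})\leq B,\qquad \norm{P^k(x,\cdot)-\pi}\leq Be^{-k/T_0}
  \qquad(x\in C,\ k\geq0).
\end{equation}
These are also the assumptions of~\cite{HLMV}. Let
$\tau=\inf\{i\geq0:X_i\in C\}$. For $x\in C$ we have
$\Pbb_{\delta_xP^k}(\tau<\infty)=1$ for all $k$, so $\tau$ is finite
$\Pbb_\pi$-almost surely. By stationarity,
$\Pbb_\pi(\tau=k)=\Pbb_\pi(X_0\in C,\tau_C>k)$. Hence
$\E_\pi e^{\tau/T_0}\leq B/(e^{1/T_0}-1)\leq BT_0$, and the strong Markov
property at time $\tau$ gives $\beta(k)\leq B^2T_0e^{-k/T_0}$.
By~\eqref{eq:prefactor},
\begin{equation}\label{eq:Tbound}
  T=T_0\log_2(2B^2T_0)
\end{equation}
is a time scale for $(P,\pi)$, and for $(P,\delta_x)$ whenever $x\in C$.

\bigskip

Here is our main result.

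\begin{thm}\label{thm:main}
Let $T$ be a time scale for $(P,\mu)$, and let $K$ satisfy~\eqref{eq:weights}
and~\eqref{eq:vw}. Then, for all $t>0$,
\begin{equation}\label{eq:main}
  \Pbb_\mu(\abs{K-\E_\mu K}>t)\leq
  2\exp\left(-\frac{t^2}{10^6\,T\,v\log(ew/v)}\right).
\end{equation}
The same bound holds with $\E_\pi K$ in place of $\E_\mu K$.
\end{thm}

Under~\eqref{eq:HLMV}, the constant of~\cite[Theorem~3]{HLMV} for separately
bounded functionals is of order $BT_0^2(T_0+B^2)$. By~\eqref{eq:Tbound}, ours is
of order $T_0\log(2BT_0)$. For a convex $1$-Lipschitz function of
$(g(X_0),\dotsc,g(X_{n-1}))$, with $g\colon\Sp\to[0,1]$, we get fluctuations of
order $\sqrt{T\log(en)}$, where bounded differences only give the order
$\sqrt n$ in general. The numerical constants have not been optimized; those
of~\cite{Pau} for uniformly ergodic chains are much smaller.

We will deduce Theorem~\ref{thm:main} from a transportation inequality. Denote
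by $H(Q\mid\Pbb_\mu)$ the relative entropy, and let
$\Ent_Q(f)=\int f\log f\dd Q-(\int f\dd Q)\log\int f\dd Q$.

\begin{thm}\label{thm:transport}
Let $T$ be a time scale for $(P,\mu)$. Let $Q,Q'$ be probability measures on
$\Sp^n$ with $H=H(Q\mid\Pbb_\mu)+H(Q'\mid\Pbb_\mu)<\infty$. There is a coupling
of $X\sim Q$ and $Y\sim Q'$ such that, for all bounded measurable $L_i\geq0$,
\begin{equation}\label{eq:transport}
  \E\sum_iL_i(X)\one_{X_i\neq Y_i}\leq
  500\left(TH\sum_i\Bigl(\int L_i^2\dd Q+\Ent_Q(L_i^2)\Bigr)\right)^{1/2}.
\end{equation}
\end{thm}

For independent variables, this holds without the terms $\Ent_Q(L_i^2)$. So
geometric ergodicity costs the passage from $L^2$ to $L^2\log L$. In terms of
Talagrand's convex distance
\[
  d_c(x,A)=\sup_{\alpha_i\geq0,\ \sum\alpha_i^2\leq1}\ \inf_{y\in A}\
  \sum_i\alpha_i\one_{x_i\neq y_i},
\]
we obtain the following.

\begin{cor}\label{cor:convex}
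Let $T$ be a time scale for $(P,\mu)$, and let $0<t\leq\sqrt n$. If
$A,B\subset\Sp^n$ are measurable and $d_c(x,A)\geq t$ for all $x\in B$, then
\[
  \Pbb_\mu(A)\,\Pbb_\mu(B)\leq\exp\left(-\frac{t^2}{10^6\,T\log(en/t^2)}\right).
\]
\end{cor}

The same dependence on $n$ and $t$ was found by Huang and Tikhomirov~\cite{HT}
for a different problem, that of convex functions of independent unbounded
subgaussian variables.

\bigskip

We turn to the optimality of these results, beginning with the factor $T$. Say
that $\mu$ is \emph{$M$-concentrated} if, for all $n$, all $t>0$ and all
separately bounded $K$,
\[
  \Pbb_\mu(\abs{K-\E_\pi K}>t)\leq2e^{-t^2/(M\sum L_i^2)} .
\]
Let $M_*$ be the infimum of the $M\geq1$ such that $\delta_x$ is
$M$-concentrated for all $x$ in some set of $\pi$-measure at least $1/2$. Let
$T_*$ be the infimum of the time scales for $(P,\pi)$. Both may be infinite. The
next theorem is a quantitative form of the characterization given in~\cite{DG}.

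\begin{thm}\label{thm:converse}
Let $M\geq1$, and suppose that $\delta_x$ is $M$-concentrated for all $x$ in a
set $C$ with $\pi(C)\geq1/2$. Then $2\cdot10^5M$ is a time scale for $(P,\mu)$,
for every $M$-concentrated $\mu$. Moreover, every Markov kernel with an
invariant probability measure satisfies
\[
  (2\cdot10^5)^{-1}\,T_*\leq M_*\leq 8\cdot10^6\,T_* .
\]
\end{thm}

\begin{proof}
Let $\mu$ be $M$-concentrated and $k\geq1$. Choose sets $A_i$ with
$\mu P^i(A_i)-\pi(A_i)=\norm{\mu P^i-\pi}$, and let
$K=\sum_{i=1}^k\one_{A_i}(x_i)$. Since $\norm{\mu P^i-\pi}$ is nonincreasing,
\begin{equation}\label{eq:weakmix}
  k\norm{\mu P^k-\pi}\leq\E_\mu K-\E_\pi K\leq\int_0^\infty2e^{-t^2/(Mk)}\dd t
  \leq2\sqrt{Mk}.
\end{equation}
Let $\tau=\inf\{i\geq0:X_i\in C\}$. The functional
$\sum_{i=j}^{j+k-1}\one_C(x_i)$ has stationary mean at least $k/2$, so
$\Pbb_\xi(\tau\geq k)\leq2e^{-k/(4M)}$ for $\xi=\mu P^j$. Letting $j\to\infty$
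and using~\eqref{eq:weakmix}, we get the same bound for $\xi=\pi$. For all these
measures $\xi$, it follows that
\begin{equation}\label{eq:hit}
  \E_\xi e^{\tau/(8M)}\leq3 .
\end{equation}

Put $\phi(k)=\sup_{x\in C}\norm{P^k(x,\cdot)-\pi}$ for $k\geq0$, and $\phi(k)=1$
for $-\infty\leq k<0$. By the strong Markov property,
\begin{equation}\label{eq:strongMarkov}
  \norm{P^k(y,\cdot)-\pi}\leq\E_y\phi(k-\tau)\qquad(y\in\Sp).
\end{equation}
Let $m=\lceil40000M\rceil$, fix $N\geq m$, and set
$\Phi=\max_{k\leq N}e^{k/m}\phi(k)$. For $x\in C$, the signed measure
$\sigma=P^m(x,\cdot)-\pi$ satisfies $\abs{\sigma}\leq P^m(x,\cdot)+\pi$, and
$\abs{\sigma}(\Sp)\leq1/50$ by~\eqref{eq:weakmix}. For $m\leq k\leq N$ we have
$P^k(x,\cdot)-\pi=\int(P^{k-m}(y,\cdot)-\pi)\,\sigma(\dd y)$. Using
\eqref{eq:strongMarkov}, the Cauchy--Schwarz inequality and~\eqref{eq:hit}, we
get
\[
  e^{k/m}\norm{P^k(x,\cdot)-\pi}\leq e\Phi\int\E_y(e^{\tau/m})\,\abs{\sigma}(\dd y)
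  \leq e\Phi\sqrt{6/50}\leq0.95\,\Phi .
\]
The maximum defining $\Phi$ is therefore attained at some $k<m$, and
$\Phi\leq e$. As $N$ is arbitrary, $\phi(k)\leq e^{1-k/m}$ for all $k$.
By~\eqref{eq:strongMarkov} and~\eqref{eq:hit}, both $\beta(k)$ and
$\norm{\mu P^k-\pi}$ are at most $3e^{1-k/m}$. By~\eqref{eq:prefactor}, the
number $4m\leq2\cdot10^5M$ is a time scale. This proves the first assertion, and
the lower bound for $M_*$.

For the upper bound, let $T$ be a time scale for $(P,\pi)$, and let now
$m=\lceil3T\rceil$. The function $\sum_{j\geq1}e^j\norm{P^{jm}(x,\cdot)-\pi}$
has $\pi$-integral less than $1/2$, so it is at most $1$ on a set of measure at
least $1/2$. For $x$ in this set, $\norm{P^k(x,\cdot)-\pi}\leq e^{1-k/m}$, and
$8T$ is a time scale for $(P,\delta_x)$ by~\eqref{eq:prefactor}. We conclude
with Theorem~\ref{thm:main}.
\end{proof}

The next two remarks deal with the logarithm. In both, $K(x)$ counts a set of
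indices which can be exhibited in $x$, and $L_i(x)$ is the indicator function of
this set. Note that~\eqref{eq:weights} implies
$d_c(x,A)\geq(K(x)-\sup_AK)/\sqrt v$.

\begin{rmk}\label{rmk:loop}
The exponents in Theorem~\ref{thm:main} and Corollary~\ref{cor:convex} have the
right order jointly in $T$ and in $w/v$ or $n/t^2$. The example is in the spirit
of the one used in~\cite{Ada} for Bernstein's inequality.

Fix integers $T_0,\ell,k\geq1$, and put $r=T_0\ell$ and $\epsilon=e^{-\ell}/r$.
Consider the chain on $\{0,\dotsc,r\}$ which leaves $0$ with probability
$\epsilon$ at each step, and then follows the loop $1\to2\to\dotsb\to r\to0$. We
have $P^r(x,0)\geq1-e^{-\ell}$ for all $x$, so that
$\norm{P^j(x,\cdot)-\pi}\leq e^{-\ell\lfloor j/r\rfloor}$. For $j\leq r$, both
$P^j(0,0)$ and $\pi(0)$ are at least $1-e^{-\ell}$, so that
$\norm{P^j(0,\cdot)-\pi}\leq e^{-\ell}$ and $\beta(j)\leq2e^{-\ell}$. Hence
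$2T_0$ is a time scale for $(P,\delta_0)$.

Take $n=k(\lceil1/\epsilon\rceil+r)$ and $K(x)=\min(kr,\#\{i:x_i\neq0\})$. Let
$L_i(x)=1$ for the first $K(x)$ indices with $x_i\neq0$, and $L_i(x)=0$
otherwise. Then~\eqref{eq:weights} and~\eqref{eq:vw} hold with $v=kr$ and $w=n$,
and $\ell\leq\log(ew/v)\leq3\ell$. The event $A=\{K=0\}$ has probability
$(1-\epsilon)^{n-1}\geq e^{-4k}$. The event $B=\{K=kr\}$ occurs if each of the
first $k$ stays at $0$ lasts at most $\lceil1/\epsilon\rceil$ steps, so it has
probability at least $e^{-k}$. Thus $K$ is at distance at least $t=kr/2$ from
any given number with probability at least $e^{-4k}$, while
$t^2/(T_0v\log(ew/v))\geq k/12$. Likewise, $A$ and $B$ satisfy the assumption of
Corollary~\ref{cor:convex} with $t^2=kr$, and $t^2/(T_0\log(en/t^2))\geq k/3$.
\end{rmk}

\begin{rmk}\label{rmk:reversible}
A reversible geometrically ergodic chain has a spectral gap in $L^2(\pi)$, and
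one could hope that the logarithm disappears in this case. It does not, even for
one fixed chain.

Glue cycles $\Gamma_\ell$ of length $2\ell$, for $\ell\geq2$, at a common vertex
$o$, and call height the distance to $o$. From $o$, the chain stays put with
probability $1/2$, and jumps to each of its two neighbors in $\Gamma_\ell$ with
probability $2^{-\ell-1}$. From the top of $\Gamma_\ell$, it jumps to each
neighbor with probability $1/2$. Elsewhere, it goes down with probability $3/4$
and up with probability $1/4$. This chain is irreducible and aperiodic, and it
is reversible since each cycle is symmetric. It is geometrically ergodic, since
$V=3^{\text{height}/2}$ satisfies $PV\leq(\sqrt3/2)V$ away from $o$, and
$PV(o)<\infty$.

The excursions from $o$ are i.i.d. By the gambler's ruin formula, an excursion
reaches height $a\leq\ell$ in $\Gamma_\ell$ with probability
$p_a=2^{1-\ell}/(3^a-1)$. There is an integer $b$, independent of $\ell$, such
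that an excursion has length at least $b\ell$ with probability at most
$p_\ell/4$. Let $\ell$ be large and even, and let
$n=\lfloor1/(2p_\ell)\rfloor$. Define $K(x)$ as the largest number of distinct
vertices of $\Gamma_\ell$ which appear among $b\ell$ consecutive coordinates of
$x$. Marking one index for each vertex in an optimal window, we
get~\eqref{eq:weights} and~\eqref{eq:vw} with $v=2\ell$ and $w=n$. In
particular, $\log(ew/v)$ is of order $\ell$.

An excursion which reaches the top of $\Gamma_\ell$ returns to $o$ through the
other half of the cycle with probability $1/2$. So each excursion covers
$\Gamma_\ell$ in less than $b\ell$ steps with probability at least $p_\ell/4$.
By the law of large numbers, the number of excursions completed before time $n$
is of order $n$. Hence $\Pbb_o(K=2\ell)$ is bounded away from $0$.

On the other hand, with probability at least $1/2$, none of the first $n$
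excursions reaches the top of $\Gamma_\ell$. On this event, $K>3\ell/2$ requires
two of them, with ranks differing by at most $b\ell$, to reach height $\ell/2$
in $\Gamma_\ell$. This has probability at most
$nb\ell p_{\ell/2}^2=O(\ell2^{-\ell})$. Hence $\Pbb_o(K\leq3\ell/2)\geq1/3$.

The variance of $K$ is therefore of order $\ell^2$, that is, of order
$v\log(ew/v)$. Moreover, we have found two sets with probabilities bounded below
whose convex distance is at least of order $\sqrt{\log n}$. The same is true for
the stationary chain, as $\Pbb_\pi\geq\pi(o)\Pbb_o$.
\end{rmk}

\begin{rmk}\label{rmk:gap}
One cannot replace $T$ with the inverse of the spectral gap, even for a
stationary reversible chain and a separately bounded functional.

Fix $j\geq1$ and a prime $p\equiv1\pmod4$ with $p\geq4j$. By~\cite{LPS}, there
is a $(p+1)$-regular graph of girth larger than $4j$ on which all the nontrivial
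eigenvalues of the simple random walk have modulus at most $2\sqrt p/(p+1)$. The
stationary path $(X_0,\dotsc,X_{2j})$ is non-backtracking with probability at
least $1/2$, independently of $X_j$. Split the vertices into two sets of measure
at least $1/3$, and split the non-backtracking paths into two sets $A$ and $B$
according to the position of $x_j$. Both have probability at least $1/6$. A path
in $A$ and a path in $B$ cannot agree both at a time before $j$ and at a time
after $j$, since this would produce a cycle of length at most $4j$. Their
Hamming distance is thus at least $j$. Taking for $K$ the Hamming distance to
$A$, we see that $\pi$ can be $M$-concentrated only if $M$ is at least of order
$j$. Yet the spectral gap tends to $1$ as $j\to\infty$.
\end{rmk}

\begin{rmk}\label{rmk:stationary}
Deterministic starting points are essential in Theorem~\ref{thm:converse}. For
the stationary chain alone, the best constant can be much smaller than $T_*$,
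and we do not determine it for every chain.

Consider the chain $X_{i+1}=(X_i+\sqrt3\,G_{i+1})/2$ in $\R^d$, where the $G_i$
are independent standard Gaussian vectors. For fixed $k$, the law of large
numbers applied to $\langle X_0,X_k\rangle/d$ shows that $\beta(k)\to1$ as
$d\to\infty$. Hence $T_*\to\infty$. However, the covariance matrix of the
stationary path has its spectrum in $[1/3,3]$. So this path is distributed as
$Z+W/\sqrt3$, where $W$ is standard Gaussian in $\R^{nd}$, and $Z$ is an
independent Gaussian vector with covariance at most $3I$. Let $K$ be separately
bounded, and let $F(z)=\E K(z+W/\sqrt3)$. Coupling each of the $n$ components
separately gives $\abs{F(z)-F(z')}\leq\sum L_i\abs{z_i-z'_i}$, so $F$ is
$(\sum L_i^2)^{1/2}$-Lipschitz. McDiarmid's inequality given $Z$, followed by
Gaussian concentration for $F(Z)$, yields
$\log\E_\pi e^{\lambda(K-\E_\pi K)}\leq(\frac18+\frac32)\lambda^2\sum L_i^2$.
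Thus $\pi$ is $7$-concentrated for all $d$.
\end{rmk}

\bigskip

The proof of Theorem~\ref{thm:transport} requires two lemmas. The first one says
that, observed at intervals of order $T$, the chain regenerates at almost every
step. It is a quantitative version of two classical arguments, the construction
of small sets and the inversion of the renewal equation (see~\cite{Num,MT}).

\begin{lem}\label{lem:regen}
Let $T$ be a time scale for $(P,\mu)$, let $m=\lceil30T\rceil$ and $S=P^{2m}$.
There are a measurable function $s\colon\Sp\to[0,1]$ and a probability measure
$\nu$ such that the kernel $R(x,\cdot)=S(x,\cdot)-s(x)\nu$ is nonnegative, and
\[
  \nu R^k(\Sp)\leq e^{-10k},\qquad \mu SR^k(\Sp)\leq e^{-10k}\qquad(k\geq0).
\]
\end{lem}

\begin{proof}
Put $\eta=2e^{-30}$. For $j\geq1$, both $\beta(jm)$ and $\norm{\mu P^{jm}-\pi}$
are at most $\eta^j$. Let $a(x,y)$ be the minimum of $1$ and of a jointly
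measurable density of the absolutely continuous part of $P^m(x,\cdot)$ with
respect to $\pi$. Set
\[
  \alpha(x)=\int(1-a(x,y))\,\pi(\dd y),\qquad
  \alpha^*(y)=\int(1-a(x,y))\,\pi(\dd x).
\]
Then $\alpha(x)=\norm{P^m(x,\cdot)-\pi}$, so $\pi(\alpha)=\pi(\alpha^*)\leq\eta$.
Since $a(x,z)a(z,y)\geq a(x,z)+a(z,y)-1$, we have
\[
  S(x,\dd y)\geq(1-\alpha(x)-\alpha^*(y))_+\,\pi(\dd y)
  \geq(1-2\alpha(x))_+\,g(y)\,\pi(\dd y),
\]
where $g=(1-2\alpha^*)_+$. We take $\nu=g\pi/\pi(g)$ and
$s=\pi(g)(1-2\alpha)_+$. Then $R\geq0$, $\nu\leq2\pi$, and $u=\pi(s)\geq1-4\eta$.

For a probability measure $\xi$, let $t_k^\xi=\xi R^k(\Sp)$ and
$u_j^\xi=\xi S^{j-1}(s)$. By induction,
$\xi S^k=\xi R^k+\sum_{j=1}^ku_j^\xi\,\nu R^{k-j}$. Taking total masses, we get
\begin{equation}\label{eq:renewal}
  1=t_k^\xi+\sum_{j=1}^ku_j^\xi t_{k-j}^\nu .
\end{equation}
We have $1-u_1^\nu\leq2\pi(1-s)\leq8\eta$. For $j\geq2$, we have
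$\abs{u_j^\nu-u}\leq2\beta(2m(j-1))\leq2\eta^j$. Hence
$\abs{u_j^\nu-u}\leq8\eta^j$ for all $j\geq1$. With the convention $u_0^\nu=1$,
we also get $\abs{u_j^\nu-u_{j-1}^\nu}\leq16\eta^{j/2}$ for all $j\geq1$. The
difference of the identities~\eqref{eq:renewal} at times $k$ and $k-1$ reads
\[
  t_k^\nu=-\sum_{j=1}^k(u_j^\nu-u_{j-1}^\nu)\,t_{k-j}^\nu .
\]
As $16\sum_{j\geq1}17^{-j}=1$, induction gives $t_k^\nu\leq\gamma^k$ with
$\gamma=17\sqrt\eta$.

For $\xi=\mu S$ we have $\abs{u_j^\xi-u}\leq\eta^j$. Comparing the
identities~\eqref{eq:renewal} for $\xi$ and $\nu$, we obtain
\[
  t_k^\xi=t_k^\nu+\sum_{j=1}^k(u_j^\nu-u_j^\xi)\,t_{k-j}^\nu
  \leq\gamma^k\Bigl(1+9\sum_{j\geq1}(\eta/\gamma)^j\Bigr)\leq2\gamma^k .
\]
Since $2\gamma\leq e^{-10}$, the lemma follows.
\end{proof}

The second lemma replaces the maximal coupling in Marton's argument. When the
maximal coupling fails, it may send a point to a region of very small
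probability, which for us would be a very long excursion. The kernel below
avoids this.

\begin{lem}\label{lem:kernel}
Let $p$, $q=fp$ and $q'=f'p$ be probability measures on a standard Borel space.
There are a Markov kernel $\kappa$ with $q\kappa=q'$, and a function $D\geq0$
with
\[
  \int D^2\dd q\leq32\bigl(H(q\mid p)+H(q'\mid p)\bigr),
\]
such that $\kappa(z,G)\leq D(z)\sqrt{q'(G)}$ for all measurable sets $G$ and all
$z\notin G$.
\end{lem}

\begin{proof}
Let $\lambda=(1-f'/f)_+$, with $\lambda=0$ where $f=0$, and let
$\delta=\int\lambda\dd q=\norm{q-q'}$. Define
\[
  \kappa(z,\cdot)=\frac{(1-\lambda(z))\,\delta_z+\lambda(z)\,q'+(q'-q)_+}{1+\delta}.
\]
This is a Markov kernel, and
$(1+\delta)\,q\kappa=q\wedge q'+\delta q'+(q'-q)_+=(1+\delta)q'$.

Let $d^2=\int(\sqrt f-\sqrt{f'})^2\dd p$. Since
$(\sqrt y-1)^2\leq y\log y-y+1$, we have
$d^2\leq2H(q\mid p)+2H(q'\mid p)$. The inequality
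$(f-f')_+^2/f\leq4(\sqrt f-\sqrt{f'})^2$ gives $\int\lambda^2\dd q\leq4d^2$. The
same inequality with $f$ and $f'$ exchanged gives
$(q'-q)_+(G)\leq2d\sqrt{q'(G)}$, by Cauchy--Schwarz. So $D=\lambda+2d$ bounds
$\kappa$ as required, and $\int D^2\dd q\leq16d^2$.
\end{proof}

The formulas for $\kappa$ and $D$ show that they depend measurably on any
parameter on which $f$ and $f'$ depend measurably.

\bigskip

We can now prove Theorems~\ref{thm:main} and~\ref{thm:transport} and
Corollary~\ref{cor:convex}. The first four steps reduce them to an estimate on
excursions, which is established in the last two.

\medskip

\emph{First step: Theorem~\ref{thm:transport} implies Theorem~\ref{thm:main} and
Corollary~\ref{cor:convex}.}

Write $v_i=\int L_i^2\dd Q$ and $w_i=\sup L_i^2$. For every $\rho\geq1$, the
inequality $\log(ey)\leq y$ gives
\begin{equation}\label{eq:entbound}
  v_i+\Ent_Q(L_i^2)\leq v_i\log(ew_i/v_i)\leq v_i\log\rho+w_i/\rho .
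\end{equation}
Under~\eqref{eq:vw} and with $\rho=w/v$, the sum of these terms is at most
$\sigma^2=v\log(ew/v)$. By~\eqref{eq:weights} and~\eqref{eq:transport}, applied
to $(Q,Q')$ and to $(Q',Q)$,
\begin{equation}\label{eq:twomeans}
  \Bigl\lvert\int K\dd Q-\int K\dd Q'\Bigr\rvert\leq500\,\sigma\sqrt{TH}.
\end{equation}
We use this with the initial distribution $(\mu+\pi)/2$, for which $T$ is still
a time scale. Let $Q'$ be $\Pbb_\mu$ or $\Pbb_\pi$. Let $B$ be the event
$\{K-\int K\dd Q'>t\}$ or the event $\{K-\int K\dd Q'<-t\}$. If
$\Pbb_\mu(B)>0$, take $Q=\Pbb_\mu(\cdot\mid B)$. The densities of $Q$ and $Q'$
are at most $2/\Pbb_\mu(B)$ and $2$, so $H\leq\log(4/\Pbb_\mu(B))$.
Then~\eqref{eq:twomeans} gives $\Pbb_\mu(B)\leq4e^{-t^2/(250000\,T\sigma^2)}$.
Adding the two tails and using~\eqref{eq:prefactor} with $D=8$, we obtain
Theorem~\ref{thm:main}.

For the corollary, we may assume that $A$ and $B$ have positive probability.
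Take $Q=\Pbb_\mu(\cdot\mid B)$ and $Q'=\Pbb_\mu(\cdot\mid A)$, so that
$e^{-H}=\Pbb_\mu(A)\Pbb_\mu(B)$. Let $L_i(x)=\Pbb(X_i\neq Y_i\mid X=x)\in[0,1]$.
The left-hand side of~\eqref{eq:transport} is then $V=\sum v_i$. Since $Y\in A$
almost surely, $d_c(X,A)^2\leq\sum L_i(X)^2$, whence $V\geq t^2$.
By~\eqref{eq:entbound} with $\rho=n/t^2$, the sum on the right
of~\eqref{eq:transport} is at most $V\log(en/t^2)$. Therefore
$t^2\leq V\leq250000\,TH\log(en/t^2)$.

\medskip

\emph{Second step: To prove Theorem~\ref{thm:transport}, it is enough to find a
coupling, a $\sigma$-field $\mathcal G$ containing $\sigma(X)$, and
$\mathcal G$-measurable variables $\Lambda_i\geq1$ such that}
\begin{equation}\label{eq:Lambda}
  \E e^{\Lambda_i}\leq6\quad\text{for all }i,\qquad
  \E\sum_i\frac{\Pbb(X_i\neq Y_i\mid\mathcal G)^2}{\Lambda_i}\leq125000\,TH .
\end{equation}

Condition on $\mathcal G$ and apply the Cauchy--Schwarz inequality. The square
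of the left-hand side of~\eqref{eq:transport} is then at most
$125000\,TH\sum_i\E(L_i(X)^2\Lambda_i)$. By the variational formula for the
entropy,
\[
  \E(L_i(X)^2\Lambda_i)\leq\Ent_Q(L_i^2)+\log(\E e^{\Lambda_i})\int L_i^2\dd Q .
\]
As $\log6\leq2$, this gives~\eqref{eq:transport}.

\medskip

\emph{Third step: Coding of the chain by words.}

We use the notation of Lemma~\ref{lem:regen}, and Nummelin's
splitting~\cite{Num}. Let $Z_0\sim\mu S$. Given the past and $Z_k$, let $J_k=1$
with probability $s(Z_k)$, and $J_k=0$ otherwise. Then draw $Z_{k+1}$ from $\nu$
if $J_k=1$, and from the normalization of $R(Z_k,\cdot)$ if $J_k=0$. The
sequence $(Z_k)$ has the law of $(X_{2m(k+1)})$ under $\Pbb_\mu$.

Given this skeleton, the blocks $(X_{2mk},\dotsc,X_{2m(k+1)-1})$ are
independent, and the law of the $k$-th block depends only on $Z_{k-1}$ and $Z_k$
(only on $Z_0$ if $k=0$). Let $(U_k)$ be i.i.d.\ uniform variables on $[0,1]$,
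independent of $(Z_k,J_k)$, and call $\zeta_k=(Z_k,U_k)$ the $k$-th
\emph{letter}. Since $\Sp$ is standard Borel, we can realize the chain so that
\begin{equation}\label{eq:twoblock}
  \text{the $k$-th block is a measurable function of $\zeta_{k-1}$ and $\zeta_k$,}
\end{equation}
and the block with $k=0$ is a function of $\zeta_0$.

Let $N=\lceil n/(2m)\rceil$. Cut the sequence $\zeta_0,\dotsc,\zeta_{N-1}$ after
each $k$ such that $J_k=1$. We obtain a list $\omega$ of nonempty \emph{words},
of total length $N$, and $(X_0,\dotsc,X_{n-1})=\Psi(\omega)$ for a measurable
map $\Psi$. Denote by $I(\omega)\subset\{0,\dotsc,N-1\}$ the set of positions
where a word starts. We write $\omega_i$ for the word starting at
$i\in I(\omega)$, $\abs{\omega_i}$ for its length, and $\omega_{<i}$ for the
list of the words starting before $i$. The event $\{i\in I(\omega)\}$ is
determined by $\omega_{<i}$. On this event, the conditional law of $\omega_i$
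given $\omega_{<i}$ is a fixed measure $p_i$. By Lemma~\ref{lem:regen},
\begin{equation}\label{eq:tails}
  p_i(\abs{z}>k)\leq e^{-10k}\qquad(k\geq0).
\end{equation}

Multiply the law of $\omega$ by $(\dd Q/\dd\Pbb_\mu)\circ\Psi$. This gives a
measure $\tilde Q$ with $\Psi_*\tilde Q=Q$, whose relative entropy with respect
to the law of $\omega$ is $H(Q\mid\Pbb_\mu)$. Define $\tilde Q'$ in the same
way. From now on, $\omega\sim\tilde Q$ and $\omega'\sim\tilde Q'$, and we set
$X=\Psi(\omega)$ and $Y=\Psi(\omega')$.

On $\{i\in I(\omega)\}$, let $q_i=f_ip_i$ be the conditional law of $\omega_i$
given $\omega_{<i}$, and let $h_i=H(q_i\mid p_i)$. Define $q'_i=f'_ip_i$ and
$h'_i$ similarly from $\omega'$. The chain rule for the relative entropy gives
\begin{equation}\label{eq:chain}
  \E\sum_{i\in I(\omega)}h_i+\E\sum_{i\in I(\omega')}h'_i=H .
\end{equation}
Call a word $z$ \emph{heavy} for $q_i$ if $f_i(z)>e^{2\abs z}$, and \emph{light}
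otherwise. The function $f_i\log f_i-f_i+1$ is nonnegative, its $p_i$-integral
is $h_i$, and it is at least $\abs zf_i(z)$ at each heavy word $z$. Hence
\begin{equation}\label{eq:heavy}
  \E\sum_{i\in I(\omega)}\abs{\omega_i}\one_{\omega_i\text{ heavy}}\leq H .
\end{equation}
By~\eqref{eq:tails}, for $r\geq2$ and $k\geq1$,
\begin{equation}\label{eq:light}
  q_i(z\text{ light},\ \abs z=r)\leq e^{2r-10(r-1)}\leq e^{-3r},\qquad
  q_i(z\text{ light},\ \abs z>k)\leq4^{-k}.
\end{equation}
The same definitions and bounds apply to $\omega'$ and $q'_i$.

Given a coupling of $\omega$ and $\omega'$, define for $i\in I(\omega)$
\[
  \theta_i=1-\Pbb\bigl(i\in I(\omega')\text{ and }\omega'_i=\omega_i\bigm|\omega\bigr).
\]

\medskip

\emph{Fourth step: It is enough to couple $\omega$ and $\omega'$ so that}
\begin{equation}\label{eq:key}
  \E\sum_{i\in I(\omega)}\theta_i^2\leq492\,H .
\end{equation}

Take $\mathcal G=\sigma(\omega)$. For $0\leq k<N$, let $\omega_i$ be the word of
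$\omega$ which covers the position $k$, and put $\Theta_k=\theta_i$. Put
$\ell_k=\abs{\omega_i}$ if this word is light, and $\ell_k=1$ if it is heavy.
A light word contributes $\theta_i^2$ to $\sum_k\Theta_k^2/\ell_k$, and a heavy
word contributes at most its length. By~\eqref{eq:key} and~\eqref{eq:heavy},
\[
  \E\sum_k\Theta_k^2/\ell_k\leq500\,H .
\]
A word of length $r$ covering $k$ has at most $r$ possible starting points. So
\eqref{eq:light} gives $\E e^{\ell_k}\leq e+\sum_{r\geq2}re^{-2r}\leq3$.

Set $\Theta_{-1}=0$ and $\ell_{-1}=1$. For an index $j$ in the $k$-th block, let
$\Lambda_j=\max(\ell_{k-1},\ell_k)$, so that $\E e^{\Lambda_j}\leq6$. Given
$\omega$, the $k$-th letters of $\omega$ and $\omega'$ differ with probability at
most $\Theta_k$. By~\eqref{eq:twoblock}, we get
$\Pbb(X_j\neq Y_j\mid\omega)\leq\Theta_{k-1}+\Theta_k$. Each block has $2m$
indices, and $m\leq31T$. Hence
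\[
  \E\sum_j\frac{\Pbb(X_j\neq Y_j\mid\omega)^2}{\Lambda_j}
  \leq8m\,\E\sum_k\frac{\Theta_k^2}{\ell_k}\leq124000\,TH,
\]
which proves~\eqref{eq:Lambda}.

\medskip

\emph{Fifth step: Construction of the coupling.}

Draw $\omega\sim\tilde Q$, and then build $\omega'$ word by word. Suppose that
the words already built have total length $i<N$. They determine $q'_i$.
\begin{itemize}
\item If $i\notin I(\omega)$, draw $\omega'_i$ from $q'_i$.
\item If $i\in I(\omega)$, let $\kappa_i$ and $D_i$ be given by
  Lemma~\ref{lem:kernel} for $(p_i,q_i,q'_i)$, and draw $\omega'_i$ from
  $\kappa_i(\omega_i,\cdot)$.
\end{itemize}
Let $\mathcal F_i=\sigma(\omega_{<i},\omega'_{<i})$. The conditional law of
$\omega'_{<i}$ given $\omega$ depends only on $\omega_{<i}$. Therefore, on
$\{i\in I(\omega)\}$, the word $\omega_i$ still has the law $q_i$ given
$\mathcal F_i$. As $q_i\kappa_i=q'_i$, the law of $\omega'_i$ given
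$\mathcal F_i$ is $q'_i$ in both cases above. Thus $\omega'\sim\tilde Q'$.

For $i\in I(\omega)$, define
\[
  \Delta_i=\E\bigl(D_i(\omega_i)\one_{i\in I(\omega')}\bigm|\omega\bigr),\qquad
  \chi_i=\Pbb(\text{a heavy word of $\omega'$ covers }i\mid\omega).
\]
We use Jensen's inequality, condition on $\mathcal F_i$, and apply
Lemma~\ref{lem:kernel} and~\eqref{eq:chain}. This gives
\begin{equation}\label{eq:Delta}
  \E\sum_{i\in I(\omega)}\Delta_i^2\leq
  \E\sum_{i\in I(\omega)\cap I(\omega')}32(h_i+h'_i)\leq32H .
\end{equation}
Since $\chi_i^2\leq\chi_i$, the bound~\eqref{eq:heavy} for $\omega'$ gives
\begin{equation}\label{eq:chi}
  \E\sum_{i\in I(\omega)}\chi_i^2\leq H .
\end{equation}

\medskip

\emph{Sixth step: Proof of~\eqref{eq:key}.}

All the probabilities in this step are conditional on $\omega$. Write
$I(\omega)=\{i_1<i_2<\dotsb\}$, and fix $a=i_r$. If $\omega'$ does not contain
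the word $\omega_a$ at the position $a$, then one of the following events
occurs.

(i) We have $a\in I(\omega')$ and $\omega'_a\neq\omega_a$. By
Lemma~\ref{lem:kernel}, applied to the complement of $\{\omega_a\}$, this has
probability at most $\Delta_a$.

(ii) A heavy word of $\omega'$ covers $a$. This has probability $\chi_a$.

(iii) For some $l<r$, a light word of $\omega'$ starts at $i=i_l$ and has length
larger than $a-i$. Let $G$ be the set of such words. We have
$q'_i(G)\leq4^{-(a-i)}$ by~\eqref{eq:light}. Moreover $\omega_i\notin G$,
because $a\in I(\omega)$. By Lemma~\ref{lem:kernel}, the probability for a given
$l$ is at most $2^{-(a-i)}\Delta_i\leq2^{-(r-l)}\Delta_{i_l}$.

(iv) For some $l<r$ and some $i$ with $i_l<i<i_{l+1}$, a light word of $\omega'$
starts at $i$ and has length larger than $a-i$. If $i\in I(\omega')$, then
$\omega'$ does not contain the word $\omega_{i_l}$ at the position $i_l$. So
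$i\in I(\omega')$ has probability at most $\theta_{i_l}$. The next word of
$\omega'$ is then drawn from $q'_i$, and it is light and longer than $a-i$ with
probability at most $4^{-(a-i)}$. As $a-i_{l+1}\geq r-l-1$, the sum over $i$ for
a given $l$ is at most $\frac43\,4^{-(r-l)}\theta_{i_l}$.

Adding these bounds, we obtain
\[
  \theta_{i_r}\leq\chi_{i_r}+\sum_{l\leq r}2^{-(r-l)}\Delta_{i_l}
  +\frac43\sum_{l<r}4^{-(r-l)}\theta_{i_l}.
\]
Denote by $\abs{\cdot}_2$ the Euclidean norm of sequences indexed by the finite
set $I(\omega)$. Young's inequality for convolutions gives
\[
  \abs\theta_2\leq\abs\chi_2+2\abs\Delta_2+\tfrac49\abs\theta_2,
  \qquad\text{that is,}\qquad
  \abs\theta_2\leq\tfrac95\bigl(\abs\chi_2+2\abs\Delta_2\bigr).
\]
Finally, we integrate over $\omega$. By Minkowski's inequality,
\eqref{eq:Delta} and~\eqref{eq:chi},
\[
  \E\abs\theta_2^2\leq\tfrac{81}{25}\bigl(1+2\sqrt{32}\bigr)^2H\leq492\,H .
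\]
This is~\eqref{eq:key}. Theorems~\ref{thm:main} and~\ref{thm:transport} and
Corollary~\ref{cor:convex} are proved. \qed

\begin{rmk}\label{rmk:countably}
In~\cite{DG}, the space $\Sp$ is only assumed to be countably generated. For
separately bounded $K$, Theorem~\ref{thm:main} holds in this generality, with
$4\cdot10^6$ instead of $10^6$. Choose a map
$\psi\colon\Sp\to\{0,1\}^{\mathbb N}$ which generates the $\sigma$-field. Then
$(\psi(X_i))$ is a Markov chain on a standard Borel space, with the same time
scales. For $I\subset\{0,\dotsc,n-1\}$, let $K_I$ be obtained from $K$ by
freezing the coordinates outside $I$. The functions $K$ and $K_I$ factor through
$\psi$ as Borel functions $\bar K$ and $\bar K_I$, where $\bar K_I$ depends only
on the coordinates in $I$. The Borel set on which
$\abs{\bar K-\bar K_I}\leq\sum_{i\notin I}L_i$ for all $I$ contains
$\psi(\Sp)^n$. On this set, $\bar K$ satisfies~\eqref{eq:weights} with the
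weights $2L_i$. This is enough, since the first step uses~\eqref{eq:weights}
only on a set of full measure.
\end{rmk}

\end{document}
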